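\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\id{{\rm id}}
\newcommand\End{{\rm End}}
\newcommand\GL{{\rm GL}}
\newcommand\Spec{{\rm Spec}}
\newcommand\tM{\widetilde{M}}

\begin{document}

\title{On Chevalley's Theorem for Algebraic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brion's version of Chevalley's structure
theorem for irreducible algebraic monoids, in any characteristic and
with no normality assumption. It includes a direct proof of
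Rittatore's theorem that such a monoid is affine when its unit group
is affine. The regular functions needed for this are obtained as
Taylor coefficients of the multiplication at an idempotent.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A connected algebraic group $G$ is an extension of an abelian variety
by a connected affine group $G_{\aff}$; this is Chevalley's structure
theorem. Suppose that $G$ is the unit group of an irreducible
algebraic monoid $M$, and let $M_{\aff}$ be the closure of $G_{\aff}$
in $M$. The analogue of Chevalley's theorem says that $M_{\aff}$ is
affine and that the multiplication map
\[ \kappa : G \times^{G_{\aff}} M_{\aff} \longrightarrow M \]
is finite and birational; it also compares the idempotents, ideals
and normality of $M$ with those of $M_{\aff}$. The result was stated
for normal monoids by Brion and Rittatore \cite{BR}, extended in
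characteristic $0$ by Brion \cite{Brion08}, and given its general form
in \cite[Subsec.~3.3, Thm.~3]{Brion14}.

\smallskip

All these works rely on a theorem of Rittatore: an irreducible monoid
with affine unit group is affine (see \cite[Thm.~5]{Rittatore07}).
This is the deepest step. Its proofs in \cite{Rittatore07} and
\cite[Subsec.~3.1]{Brion14}, the only ones known to us, share the same
plan. One passes to the normalization, which has an ample line bundle
by Sumihiro's theorem \cite{Sumihiro}. One lifts the monoid law to the
associated $\bG_m$-bundle, using the results of \cite{KKLV} on line
bundles over affine groups and an extension argument across the
boundary. The new monoid is quasi-affine, hence affine by a theorem of
Renner \cite[Thm.~4.4]{Renner84}. One then takes the quotient by
$\bG_m$, and descends affineness along the normalization map. The
finiteness of $\kappa$ is deduced afterwards, either from a study of
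the universal homomorphism to an algebraic group (in \cite{Brion14}),
or from semicontinuity and a dimension count (in the proof of
\cite[Thm.~4.1]{BR}, which covers nonnormal monoids as well).

\smallskip

In this article, we prove the whole structure theorem without
normalization, line bundles or Sumihiro's theorem, and without
assuming any result on algebraic monoids. The idea is as follows.
A point $x \in M$ is determined by the morphism $(a,b) \mapsto axb$.
Since $M \times M$ is irreducible, this morphism is determined by its
Taylor expansion at $(e,e)$, for any idempotent $e$. The Taylor
coefficients are regular functions of $x$ as long as $exe$ stays in a
given open set. When $G$ is affine, we can choose $e$ so that $eMe$ is
affine; clearing denominators then gives global functions which
separate the points of $M$. These embed $M$ in a matrix monoid, where
it is cut out of its closure by the nonvanishing of one determinant.
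The finiteness of $\kappa$ comes down to multiplying an equation by an
idempotent.

\smallskip

Several ingredients are borrowed. The facts in Section \ref{sec:ui}
are known; we reprove them to keep the argument complete. The use of
infinitesimal neighborhoods is modelled on the classical proof that
the isotropy groups of a faithful action are affine (see
\cite[Prop.~2.1.6]{BSU}). A result in the same spirit is Drinfeld's
theorem that the attractor of a $\bG_m$-action is affine over the
fixed locus \cite[Thm.~1.4.2]{Drinfeld}. Proposition \ref{prop:sep}
is in substance Renner's theorem; we prove it in full and claim no
priority for it. The properness of $\kappa$ is obtained as in
\cite[Lem.~3.5]{BR}. To our knowledge, the new points are the
two-sided expansion of Lemma \ref{lem:jet}, its application to
Rittatore's theorem, and the direct bound on the fibers of $\kappa$.

\smallskip

The plan is the following. Section \ref{sec:ui} constructs the
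idempotent that we need. Section \ref{sec:aff} proves Rittatore's
theorem. In Section \ref{sec:str}, we state and prove the structure
theorem, and we recover the description of the Albanese morphism given
in \cite{Brion14}. The classification of semigroup laws on curves and
complete varieties, which forms a separate part of that article, is
not considered here.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic.
\emph{Varieties} are reduced separated $k$-schemes of finite type, and
\emph{points} are closed points. An \emph{algebraic monoid} is a
variety $M$ with an associative morphism $M \times M \to M$ admitting
a neutral element $1$. We write $E(M)$ for its set of idempotents.
An \emph{ideal} is a nonempty subset $I$ such that $MIM \subseteq I$.
\emph{Algebraic groups} are varieties; when nilpotents are allowed, we
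speak of group schemes.

Besides basic algebraic geometry as in \cite{Hartshorne}, we use the
following classical results.

\begin{enumerate}
\item[(A)] Let an algebraic group $G$ act on a nonempty variety. Then
there is a closed orbit, and every orbit $Gx$ is a locally closed
subvariety isomorphic to $G/G_x$, where $G_x$ is the isotropy subgroup
scheme. A homomorphism of algebraic groups has closed image, and is a
torsor over that image under its scheme-theoretic kernel; the image is
affine if the source is (see \cite[II.5, III.3]{DG}).

\item[(B)] (Zariski's Main Theorem.) A morphism of varieties with
finite fibers is an open immersion followed by a finite morphism; if
it is proper, then it is finite (see \cite[Thm.~8.12.6]{EGA}).

\item[(C)] (Chevalley, Rosenlicht.) A connected algebraic group $G$
has a largest closed connected affine subgroup $G_{\aff}$; it is
normal, and $G/G_{\aff}$ is an abelian variety. Also, $G$ has a
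largest closed subgroup $G_{\ant}$ such that $\cO(G_{\ant}) = k$; it
is connected and central, and $G = G_{\aff} G_{\ant}$ (see
\cite[Thm.~1, Thm.~2, Subsec.~5.1]{Brion17}).
\end{enumerate}

\noindent
The last of these enters the statement of the structure theorem, and
is not used before Section \ref{sec:str}.

\section{Units and idempotents}
\label{sec:ui}

From now on, $M$ denotes an irreducible algebraic monoid, and $G$ its
group of invertible elements.

\subsection{The unit group}

We first recall a result of \cite[Thm.~1]{Rittatore98}, with a
condensed form of the proof given in \cite[Subsec.~2.2]{Brion14}.

\begin{lemma}\label{lem:unit}
$G$ is open in $M$, and is a connected algebraic group.
\end{lemma}

\begin{proof}
The closed subvariety $\{ (x,y) \mid xy = yx = 1 \}$ of $M \times M$
is an algebraic group, with law $(x,y)(x',y') = (xx',y'y)$ and inverse
$(x,y) \mapsto (y,x)$. Let it act on $M$ by $(x,y) \cdot z = xz$.
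The orbit of $1$ is $G$. The isotropy subgroup scheme of $1$ is
trivial, because $x = 1$ and $xy = 1$ imply $y = 1$ for points with
values in any $k$-algebra. By (A), $G$ is a locally closed subvariety
and an algebraic group. It remains to see that $G$ is dense.

Let $C$ be an irreducible component of $\{ (x,y) \mid xy = 1 \}$
through $(1,1)$. As a component of a fiber of $M \times M \to M$, it
has dimension at least $\dim M$. Each projection $C \to M$ has the
single point $(1,1)$ above $1$, and is therefore dominant. So a
general point of $M$ has both a right and a left inverse.
\end{proof}

In particular, a closed subset of $M$ which is stable under left
(resp.\ right) multiplication by $G$ is stable under left (resp.\
right) multiplication by $M$.

\subsection{An idempotent in the kernel}

The next lemma gathers facts from \cite[Thm.~1]{Rittatore98},
\cite[Subsec.~2.4]{Brion14} and \cite[Chap.~6]{Putcha88}. We obtain
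the idempotent by a computation going back to Green \cite{Green},
so that no general existence theorem for idempotents is required.

\begin{lemma}\label{lem:ker}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] $M$ has a smallest ideal, its \emph{kernel}
$\ker(M)$. This is the unique closed orbit of $G \times G$ acting by
left and right multiplication.
\item[{\rm (ii)}] There exists $e \in E(M)$ such that $Me = Ge$.
\item[{\rm (iii)}] For any such $e$, the closed subvariety
$eMe = \{ x \in M \mid exe = x \}$ is an algebraic group with neutral
element $e$. It is affine if $G$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any closed $G \times G$-orbit $K$ is an ideal, by the above
observation. Any ideal $I$ is stable under $G \times G$, and meets $K$
because $IK \subseteq I \cap K$. Hence $K \subseteq I$.

(ii) The orbits of $G$ acting on $K$ on the left are right translates
of each other. One of them is closed, hence all are. Thus $My = Gy$
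for all $y \in K$, and symmetrically $yM = yG$. Fix $y \in K$ and
write $y^2 = gy = yh$ with $g,h \in G$. Put $e := g^{-1}y$. Then
\[ e = g^{-1} y^2 h^{-1} = y h^{-1}, \qquad
e^2 = (g^{-1} y)(y h^{-1}) = e. \]
Since $e \in K$, we have $Me = Ge$.

(iii) Any $x \in eMe$ can be written as $ge$ with $g \in G$, and then
$(e g^{-1} e) x = e g^{-1} x = e$. So every element of the irreducible
monoid $eMe$ has a left inverse. This monoid is therefore a group, and
an algebraic group by Lemma \ref{lem:unit}.

The set $P := \{ g \in G \mid ge \in eMe \}$ is closed in $G$. It is a
subgroup, since $ge \in eMe$ if and only if $g \, eMe = eMe$. The map
$P \to eMe$, $g \mapsto ge$ is surjective, since $eMe \subseteq Ge$.
It is a homomorphism, since $g g' e = g (e g' e)$ for $g,g' \in P$.
The last assertion now follows from (A).
\end{proof}

\section{Affine algebraic monoids}
\label{sec:aff}

\subsection{Taylor expansion at an idempotent}

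This subsection contains the key construction.

\begin{lemma}\label{lem:jet}
Let $e \in E(M)$, and let $p : M \to M$ be the map $w \mapsto ewe$.
Let $x,y$ be distinct points of $M$ with the same image $z$ under $p$.
Then there exist an open neighborhood $U$ of $z$ in $M$ and a function
$F \in \cO(p^{-1}(U))$ such that $F(x) \neq F(y)$.
\end{lemma}

\begin{proof}
Consider the morphisms
\[ u_x, u_y : M \times M \longrightarrow M, \qquad
u_x(a,b) = axb, \quad u_y(a,b) = ayb. \]
Both send $(e,e)$ to $z$. They differ at $(1,1)$; as $M \times M$ is
integral and $M$ is separated, they do not agree on any neighborhood
of $(e,e)$. So they induce distinct homomorphisms from $\cO_{M,z}$ to
the local ring $(R,\fm)$ of $M \times M$ at $(e,e)$. Choose an open
neighborhood $U$ of $z$ and $f \in \cO(U)$ such that
$f \circ u_x \neq f \circ u_y$ in $R$. By Krull's intersection theorem,
these two elements remain distinct in $R/\fm^n$ for some $n \geq 1$.

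Let $Z := \Spec(R/\fm^n)$, a finite subscheme of $M \times M$
supported at $(e,e)$. The morphism
\[ Z \times p^{-1}(U) \longrightarrow M, \qquad
((a,b),w) \longmapsto awb \]
coincides with $p$ on underlying topological spaces, and hence factors
through the open set $U$. The pull-back of $f$ is thus an element
\[ \sum_i r_i \otimes F_i \in (R/\fm^n) \otimes_k \cO(p^{-1}(U)), \]
where $(r_i)$ is a basis of $R/\fm^n$. Its values at $w = x$ and
$w = y$ are the classes of $f \circ u_x$ and $f \circ u_y$. So
$F_i(x) \neq F_i(y)$ for some $i$.
\end{proof}

\subsection{A criterion for affineness}

We now show that separating points is enough (compare
\cite[Thm.~4.4]{Renner84}).

\begin{proposition}\label{prop:sep}
If $\cO(M)$ separates the points of $M$, then $M$ is affine.
\end{proposition}

\begin{proof}
We first embed $M$ in a matrix monoid, in the usual way. Since
$M \times M$ is noetherian, finitely many regular functions suffice to
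separate points. They define an injective morphism to an affine space,
so $M$ is quasi-affine by (B). Choose a locally closed immersion
$j = (f_1,\ldots,f_m) : M \to \bA^m$.

Let $M$ act on $\cO(M)$ by $(\rho(y) f)(x) = f(xy)$, and let $V$ be
the span of all the $\rho(y) f_i$. This space is stable under $M$ and
contains the $f_i$. It has finite dimension, since
$\cO(M \times M) = \cO(M) \otimes_k \cO(M)$ (see e.g.\
\cite[Lem.~2.3.3]{Brion17}). The homomorphism of monoids
$\rho : M \to \End(V)$ is a morphism, since the evaluations at points
of $M$ span $V^*$. Moreover, $j$ factors through $\rho$, as
$f_i(y) = (\rho(y) f_i)(1)$; hence $\rho$ is an immersion. So we may
view $M$ as a submonoid of $\End(V)$, open in its closure $X$. Note
that $X$ is a submonoid as well.

Choose $e$ as in Lemma \ref{lem:ker}, and put
\[ \theta(x) := exe + 1 - e \quad (x \in \End(V)), \qquad
X' := \{ x \in X \mid \det \theta(x) \neq 0 \}. \]
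Then $X'$ is an affine open subset of $X$. We show that $M = X'$.

The restriction of $\theta$ to $eMe$ is a homomorphism of algebraic
groups $eMe \to \GL(V)$. So $\theta(M) = \theta(eMe)$ is a closed
subgroup of $\GL(V)$. It follows that $M \subseteq X'$, and then by
density that $\theta(X') = \theta(eMe)$. In other words,
$exe \in eMe$ for any $x \in X'$. For such an $x$, the subset
\[ \{ (a,b) \in M \times M \mid axb \in M \} \]
is therefore nonempty. It is open, because $MxM \subseteq X$ and $M$
is open in $X$. Hence it contains a point $(a,b)$ of $G \times G$, and
$x = a^{-1} (axb) b^{-1}$ lies in $M$.
\end{proof}

\subsection{Monoids with affine unit group}

Combining the two preceding subsections gives Rittatore's theorem:

\begin{theorem}\label{thm:aff}
If $G$ is affine, then $M$ is affine.
\end{theorem}

\begin{proof}
Choose $e$ as in Lemma \ref{lem:ker}, so that $p(M) = eMe$ is affine.
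By Proposition \ref{prop:sep}, it suffices to separate two distinct
points $x,y \in M$ by a regular function. If $p(x) \neq p(y)$, we
pull back a suitable function from $eMe$.

If $p(x) = p(y) = z$, take $U$ and $F$ as in Lemma \ref{lem:jet}.
Choose a regular function on $eMe$ which equals $1$ at $z$ and
vanishes on $eMe \setminus U$, and let $t \in \cO(M)$ be its pull-back
under $p$. Then $F$ is regular on the open set $\{ t \neq 0 \}$.
So for large $r$, the function $t^r F$ on that set extends to a
regular function on $M$ (see \cite[Lem.~II.5.14]{Hartshorne}). The
extension takes the distinct values $F(x)$, $F(y)$ at $x$, $y$.
\end{proof}

\section{The structure theorem}
\label{sec:str}

In this section, $M_{\aff}$ denotes the closure of $G_{\aff}$ in $M$,
and
\[ \alpha : G \longrightarrow A := G/G_{\aff} \]
the quotient homomorphism; the law of $A$ is written additively.
Clearly, $M_{\aff}$ is an irreducible submonoid, stable under
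conjugation by $G$. Its unit group is $G_{\aff}$, since
$M_{\aff} \cap G = G_{\aff}$.

\subsection{The induced monoid}

We construct the monoid $G \times^{G_{\aff}} M_{\aff}$ as the closure
of a graph. Let
\[ \Delta := \{ (\alpha(g),g) \mid g \in G \}, \qquad
\tM := \overline{\Delta} \subseteq A \times M. \]
Then $\tM$ is a closed irreducible submonoid of $A \times M$, and the
second projection $\kappa : \tM \to M$ is a homomorphism. Consider
\[ q : G \times M \longrightarrow A \times M, \qquad
(g,x) \longmapsto (\alpha(g), gx). \]
This is the automorphism $(g,x) \mapsto (g,gx)$ followed by
$\alpha \times \id$. So $q$ is the base change of $\alpha$ along
$A \times M \to A$; it is a $G_{\aff}$-torsor for the action
$h \cdot (g,x) = (gh^{-1},hx)$. In particular, $q$ is smooth, and
hence open. Taking closures in the equality
$q^{-1}(\Delta) = G \times G_{\aff}$, we get
\begin{equation}\label{eq:q}
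q^{-1}(\tM) = G \times M_{\aff}.
\end{equation}
This holds as schemes, since the left-hand side is smooth over $\tM$
and hence reduced. Thus $q : G \times M_{\aff} \to \tM$ is a
$G_{\aff}$-torsor, that is,
\[ \tM = G \times^{G_{\aff}} M_{\aff}. \]
Under this identification, $\kappa$ is induced by the multiplication
$(g,x) \mapsto gx$. The law of $\tM$ is induced by that of the
semi-direct product, since
$q(g,x) \, q(g',x') = q(gg', g'^{-1} x g' x')$.

\begin{lemma}\label{lem:iso}
For any $e \in E(M)$, the group $S := \{ g \in G \mid ge = e \}$ has
finite image in $A$.
\end{lemma}

\begin{proof}
As $S \subseteq p^{-1}(e)$, the regular functions on $S$ separate its
points by Lemma \ref{lem:jet}. So the neutral component of $S$ is
affine by Proposition \ref{prop:sep}, and hence lies in $G_{\aff}$.
\end{proof}

\begin{proposition}\label{prop:fin}
The homomorphism $\kappa$ is finite and birational. In particular, it
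is surjective, and $M = G M_{\aff} = G_{\ant} M_{\aff}$.
\end{proposition}

\begin{proof}
Since $\Delta$ is closed in $A \times G$, the map $\kappa$ is an
isomorphism above $G$. It is proper because $A$ is complete. By (B),
it suffices to show that its fibers are finite.

By Lemma \ref{lem:ker}, there is $e \in E(M_{\aff})$ such that
$M_{\aff} \, e = G_{\aff} \, e$. Suppose that $gx = g'x'$, where
$g,g' \in G$ and $x,x' \in M_{\aff}$. Multiplying on the right by $e$
gives $ghe = g'h'e$ for some $h,h' \in G_{\aff}$. Hence
$(g'h')^{-1} gh \in S$ with the notation of Lemma \ref{lem:iso}, and
$\alpha(g) - \alpha(g') \in \alpha(S)$. So each fiber of $\kappa$,
viewed as a subset of $A$, lies in a coset of the finite group
$\alpha(S)$.
\end{proof}

\subsection{Statement and proof of the theorem}

We can now prove all the assertions of
\cite[Subsec.~3.3, Thm.~3]{Brion14}. Below, $G_{\ant} \cap G_{\aff}$
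stands for the scheme-theoretic intersection.

\begin{theorem}\label{thm:main}
For any irreducible algebraic monoid $M$ with unit group $G$, the
following hold.
\begin{enumerate}
\item[{\rm (i)}] The monoid $M_{\aff}$ is irreducible and affine, and
its unit group is $G_{\aff}$.
\item[{\rm (ii)}] The conjugation action of $G_{\aff}$ on $M_{\aff}$
is the restriction of an action of $G$ which is trivial on $G_{\ant}$.
\item[{\rm (iii)}] The inclusion of $G_{\ant}$ in $G$ induces an
isomorphism of irreducible algebraic monoids
\[ G_{\ant} \times^{G_{\ant} \cap G_{\aff}} M_{\aff}
\stackrel{\cong}{\longrightarrow} G \times^{G_{\aff}} M_{\aff}, \]
and the homomorphism $\kappa : G \times^{G_{\aff}} M_{\aff} \to M$ is
finite and birational.
\item[{\rm (iv)}] We have $E(M) = E(M_{\aff})$ and
$\ker(M) = G \ker(M_{\aff})$.
\item[{\rm (v)}] For $M$ to be normal, it is necessary and sufficient
that $M_{\aff}$ be normal and $\kappa$ be an isomorphism. In that
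case, $I \mapsto I \cap M_{\aff}$ and $J \mapsto GJ$ are inverse
bijections between the ideals of $M$ and of $M_{\aff}$, and
$\ker(M) \cap M_{\aff} = \ker(M_{\aff})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We saw that $M_{\aff}$ is irreducible with unit group $G_{\aff}$.
It is affine by Theorem \ref{thm:aff}.

(ii) Let $G$ act on $M_{\aff}$ by conjugation. The subgroup $G_{\ant}$
centralizes $G$, and hence $M$ by density.

(iii) By (C), the homomorphism $\alpha : G_{\ant} \to A$ is
surjective, and hence is a torsor under $G_{\ant} \cap G_{\aff}$.
The base change of $G \to A$ along $\tM \to A$ is
$q : G \times M_{\aff} \to \tM$ by (\ref{eq:q}); so that of
$G_{\ant} \to A$ is $q : G_{\ant} \times M_{\aff} \to \tM$. The latter
map is therefore a torsor under $G_{\ant} \cap G_{\aff}$. It is also a
homomorphism, as $G_{\ant}$ is central in $M$. This gives the first
assertion; the second one is Proposition \ref{prop:fin}.

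(iv) Let $e \in E(M)$. The set $\{ a \in A \mid (a,e) \in \tM \}$ is
stable under addition; it is finite and nonempty by Proposition
\ref{prop:fin}. So it is a subgroup, and contains $0$. Thus
$q(1,e) = (0,e)$ lies in $\tM$, and $e \in M_{\aff}$ by (\ref{eq:q}).

If $J$ is an ideal of $M_{\aff}$, then $GJ = G_{\ant} J$ is an ideal
of $M = G_{\ant} M_{\aff}$, since $G_{\ant}$ is central. If $I$ is an
ideal of $M$, then the equalities $M = G M_{\aff}$ and $GI = I$ yield
\begin{equation}\label{eq:ideal}
I = G \, (I \cap M_{\aff}).
\end{equation}
In particular, $I \cap M_{\aff}$ is nonempty, and hence is an ideal of
$M_{\aff}$. So $I$ contains the ideal $G \ker(M_{\aff})$, which must
then be the kernel of $M$.

(v) The variety $G \times M_{\aff}$ has smooth surjective morphisms to
both $M_{\aff}$ and $\tM$. Hence $M_{\aff}$ is normal if and only if
$\tM$ is. Since a finite birational morphism of irreducible varieties
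with normal target is an isomorphism, the first assertion follows.

Assume that $\kappa$ is an isomorphism, and let $J$ be an ideal of
$M_{\aff}$. Let $g \in G$ and $x \in J$ be such that
$gx \in M_{\aff}$. Then $(\alpha(g),gx)$ and $(0,gx)$ are points of
$\tM$ with the same image under $\kappa$. So $g \in G_{\aff}$, and
$gx \in J$. Thus $GJ \cap M_{\aff} = J$. Together with
(\ref{eq:ideal}), this shows that the two maps on ideals are inverse.
Taking $J = \ker(M_{\aff})$ and using (iv) gives the last equality.
\end{proof}

\begin{remark}
The equality $\ker(M) \cap M_{\aff} = \ker(M_{\aff})$ holds for
nonnormal $M$ too. Indeed, by (iv), any $x$ in the left-hand side lies
in $z \ker(M_{\aff})$ for some $z \in G_{\ant}$. As $z$ is central,
this closed set is the orbit $G_{\aff} \, x \, G_{\aff}$, which is
contained in $M_{\aff}$. So it equals $\ker(M_{\aff})$ by Lemma
\ref{lem:ker} (i). The opposite inclusion is clear from (iv).
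\end{remark}

\subsection{The Albanese morphism}

We end with the other form of the structure theorem obtained in
\cite[Sec.~3]{Brion14}. It concerns the universal morphism from $M$ to
an abelian variety, which we construct by right multiplication with an
idempotent, as in \cite[Subsec.~3.2]{Brion14}.

\begin{corollary}\label{cor:alb}
The Albanese morphism of $M$ is a homomorphism $\varphi : M \to A/D$,
where $D$ is a finite subgroup scheme of $A$. Its scheme-theoretic
fiber $N$ at $0$ is an affine monoid scheme, and $\varphi$ is the
homogeneous fibration $G \times^L N \to G/L$, where
$L := \alpha^{-1}(D)$. In particular, $\varphi$ is affine and $M$ is
quasiprojective.
\end{corollary}

\begin{proof}
Choose $e \in E(M)$ such that $Me = Ge$. Let $G_e$ be its isotropy
subgroup scheme for left multiplication, and $D$ the scheme-theoretic
image of $G_e$ in $A$. Then $D$ is finite by Lemma \ref{lem:iso}.
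Define $\varphi$ as the composition
\[ M \longrightarrow Me = Ge \cong G/G_e \longrightarrow G/L = A/D, \]
where the first map is $x \mapsto xe$. It extends the quotient map
$G \to G/L$, and hence is a homomorphism by density.

Let $\psi$ be a morphism from $M$ to an abelian variety, with
$\psi(1) = 0$. Its restriction to $G$ is a homomorphism, trivial on
$G_{\aff}$ (see \cite[Lem.~2.2, Lem.~2.3]{Conrad}). So $\psi$ is a
homomorphism by density. The identity $\psi(ge) = \psi(g) + \psi(e)$
shows that $\psi$ is trivial on the scheme $G_e$, and hence on $L$.
Thus $\psi$ factors uniquely through $\varphi$ on $G$, and then on $M$
by density. This proves that $\varphi$ is the Albanese morphism.

Since $\varphi$ is $G$-equivariant, its base change along the
$L$-torsor $G \to G/L$ is the projection $G \times N \to G$. Hence
$M = G \times^L N$. As $M = G M_{\aff}$ and $\varphi(M_{\aff}) = 0$,
the set underlying $N$ is the union of the finitely many translates
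$g M_{\aff}$ with $\alpha(g) \in D$. These are closed, irreducible and
affine, so $N$ is affine by \cite[Exer.~III.3.1, III.3.2]{Hartshorne}.
By faithfully flat descent, $\varphi$ is affine. As $A/D$ is
projective, it follows that $M$ is quasiprojective.
\end{proof}

\end{document}
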